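\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large \bf Viable Chaotic Inflation in Finite Gauge Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Inflation along a flat direction of a finite gauge theory is controlled by
the anomalous dimension $\gamma=cg^2$ and by one renormalization group
invariant $\kappa$. At first order in slow roll, the previously proposed
window $|c|g^2\le10^{-3}$ is shown to conflict with the present bounds on
$n_s$ and $r$, and no $0\le cg^2\le1$ removes the conflict. In the
${\cal N}=4$ theory an $SO(5)$ symmetric curvature coupling reverses the sign
of $\kappa$. For every $0<\gamma\le0.1$ this gives models with any
observationally allowed $n_s$ and with $0.0014<r<0.033$. The saddle points
which bounded the initial field are absent in these models.
\end{abstract}

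\section{Introduction}

A massive scalar field gives the simplest realization of chaotic
inflation.$^{1}$ Its success is sensitive to the scalar-gravitational
coupling constant$^{2}$ $\xi$, which is needed for renormalization in curved
spacetime and which runs with the field (see Ref.~3 for a review).

Futamase and Tanaka$^{4}$ proposed that the running may keep $\xi$ small where
inflation takes place. Mukaigawa, Muta and Odintsov$^{5}$ applied this idea
to finite GUTs, in which $\xi-1/6\propto\varphi^{cg^2}$. They required the
field to lie between $5M_{pl}$ and the critical value
$\varphi_{\rm cr}=M_{pl}/\sqrt{8\pi|\xi|}$, and found this possible for
$|c|g^2\sim10^{-3}$ with either sign of $c$. They did not compute the
perturbation spectra.

These spectra are now a severe test. CMB data give$^{6}$
$n_s=0.9682\pm0.0032$ and $r<0.034$, and with DESI data added
$n_s=0.9728\pm0.0029$ and $r<0.035$. We call a model viable if
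\begin{equation}
0.962\le n_s\le0.979,\qquad r\le0.035,\qquad 47\le N\le57 .
\label{data}
\end{equation}
The first range covers both $2\sigma$ intervals up to rounding. The last is
the range of e-folds adopted in Ref.~6.

The closest later work is that of Elizalde, Odintsov, Pozdeeva and
Vernov,$^{7}$ who obtained $n_s\simeq1-2/N$ and $r\simeq12/N^2$ from the
quartic potential of a finite theory. Their attractor uses a large negative
anomalous dimension ($cg^2=-4$ in the worked example) and a special relation
between two anomalous dimensions. It therefore does not apply to the
${\cal N}=4$ theory, where $c>0$. For the quadratic potential a constant
negative $\xi$ is known to reduce $r$, but strong reduction also lowers
$n_s$.$^{8}$ Better agreement has been obtained with a logarithmic mass or
with a coupling $\varphi R$.$^{9}$ The flattening of a potential by running
couplings, which we shall use, is familiar from critical Higgs
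inflation.$^{10}$

In this note we establish three results.
\begin{itemize}
\item[(A)] The models of Ref.~5 are not viable for $-10^{-3}\le cg^2\le1$,
whatever the initial value of $\xi$.
\item[(B)] Viable models exist in the ${\cal N}=4$ theory at arbitrarily weak
gauge coupling, and in the class of Ref.~5 at $cg^2=-0.1$. They cover the
whole range of $n_s$ and $N$ in Eq.~(\ref{data}).
\item[(C)] These models have no saddle point. A field released from rest
anywhere above $2.1M_{pl}$, in the region of positive Newton constant,
inflates for at least the required $N$ e-folds and then reaches the vacuum.
\end{itemize}
Results (A) and (B) use the first-order slow-roll formulae for the
observables, with no expansion in the couplings. Result (C) uses the exact
homogeneous field equations.

\section{Finite GUTs}

We set $M_{pl}^2/8\pi=1$ and treat gravity classically. In a finite theory
the dimensionless matter couplings do not run. The parameters $m^2$ and
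$\xi-1/6$ multiply the same operator $\varphi^2$, and so at one loop they
share its anomalous dimension:$^{3,11}$
\begin{equation}
\xi(t)=\frac16+\Big(\xi(0)-\frac16\Big)e^{\gamma t},\qquad
m^2(t)=m^2e^{\gamma t},\qquad t=\ln\frac{\varphi}{\mu},\quad\gamma=cg^2 .
\label{singlet}
\end{equation}
This is the model of Ref.~5, except that we keep the running of the mass,
which was neglected there as small. We call it the singlet case.

The concrete example of Ref.~5 is the ${\cal N}=4$ theory with gauge group
$SU(2)$. It has six flat directions $\varphi^I$, so its curvature coupling is
a symmetric matrix $\xi_{IJ}$. (Ref.~4 likewise has two couplings, but sets
them equal.) The scalar bilinears split under $SO(6)$ into two parts.$^{12}$
The trace is the Konishi operator, with
$\gamma=3g^2/2\pi^2+O(g^4)$, in agreement with the value of $c$ quoted in
Ref.~5. The traceless part is protected and has dimension exactly two.

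To first order in $m^2$ and $(\xi_{IJ}-\delta_{IJ}/6)R$, the effective
Lagrangian changes by the expectation values of these operators on the flat
directions. Scale invariance and $SO(6)$ fix them to be proportional to
$|\varphi|^{2+\gamma}$ and to $\varphi^I\varphi^J-\delta^{IJ}|\varphi|^2/6$
(see Ref.~13 for explicit calculations). Hence only the trace of $\xi_{IJ}$
runs. We take a common mass and
\begin{equation}
\xi_{IJ}={\rm diag}(\xi,\ \xi+\Delta,\ \dots,\ \xi+\Delta).
\end{equation}
Then $\Delta$ is constant, $m^2(t)$ is as in Eq.~(\ref{singlet}), and
\begin{equation}
\frac{d\xi}{dt}=\gamma\Big(\xi+\frac{5\Delta-1}{6}\Big).
\label{run}
\end{equation}
The new term can be checked at one loop. For a field along the first axis,
ten real charged scalars have mass squared $g^2\varphi^2+\Delta R+\cdots$.
Their Coleman--Weinberg potential contains $5g^2\Delta R\varphi^2t/8\pi^2$,
which shifts $\xi$ by $5\gamma\Delta t/6$, as Eq.~(\ref{run}) requires.

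Along the first axis both cases are described by
\begin{gather}
S=\int d^4x\sqrt{-g}\,\Big[\frac12FR-\frac12(\partial\varphi)^2-V\Big],
\label{action}\\
F=1-\xi(t)\varphi^2=1+b\varphi^2+a\varphi^{2p},\qquad
V=\frac12m^2\mu^{-\gamma}\varphi^{2p},\qquad p=1+\frac\gamma2 . \nonumber
\end{gather}
Here $\varphi$ stands for the modulus of the field, $a$ is an integration
constant, and $b=(5\Delta-1)/6$. Off the axis $F$ has the additional term
$-\Delta|\varphi_\perp|^2$. The singlet case is $\Delta=0$. The decisive
quantity will be the invariant
\begin{equation}
\kappa=2b\gamma=\frac{\gamma}{3}(5\Delta-1).
\end{equation}
In the singlet case $\kappa$ has the sign of $-c$. In the ${\cal N}=4$ theory
it becomes positive for $\Delta>1/5$.

\section{Chaotic inflation}

\subsection{Basic relations}

In the Einstein frame the potential is $U=V/F^2$, and we denote the canonical
field by $\chi$. With a prime for $d/dt$ we define
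\begin{equation}
Z=\frac{F}{\varphi^2},\quad h=\frac{F'}{F},\quad D=(p-h)Z,\quad L=-D',\quad
B=p\,\xi',\quad \omega=1+\frac32h^2Z .
\end{equation}
Then $\chi'^2=\omega/Z$ and $U'/U=2D/Z$, so the saddle points of the field
equations are the zeros of $D$. Explicitly,
\begin{equation}
D=\frac{p}{\varphi^2}-pa\varphi^\gamma-(2-p)b,\qquad
B=-p\gamma a\varphi^\gamma,\qquad L=\frac{2p}{\varphi^2}-B .
\label{expl}
\end{equation}
Substitution gives the identities
\begin{gather}
p^2Z=\kappa+L-(2-p)D,\qquad p\,hZ=\kappa+L-2D, \label{id1}\\
2B=\kappa-\gamma hZ,\qquad 2pB=(2-p)\kappa-\gamma(L-2D), \label{id2}\\
L'=-2L-2pB,\qquad (hZ)'=-2B,\qquad Z'=-(2-p)Z-D, \label{id3}\\
\omega'=\frac32h\big[(2+2\gamma-h)hZ-2\kappa\big]. \label{id4}
\end{gather}
Where $Z,D>0$ we have $h<p<2+2\gamma$ for all couplings considered below, and
therefore $\omega'\ge-3\kappa h$.

The slow-roll parameter is $\epsilon=2D^2/(\omega Z)$, and $N'=\omega/2D$. We
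use $r=16\epsilon$ and $1-n_s=2\epsilon-d\ln\epsilon/dN$. It is convenient to
put
\[
X=L-\tfrac12(2-p)D,\qquad E=\omega\epsilon=2D^2/Z=2(p-h)D .
\]
Differentiation gives
\begin{gather}
(\ln\epsilon)'=-\frac{2L}{D}+2-h-\frac{\omega'}{\omega}, \label{eps}\\
\omega(1-n_s)=4X+E+\frac{2D\omega'}{\omega}. \label{ns}
\end{gather}

Let a star denote horizon crossing, and put $1+x=\varphi_*^2/\varphi^2$.
Inflation ends at the first $x_e>0$ where $\epsilon=1$. Then
\begin{equation}
N=\frac14\int_0^{x_e}\frac{\omega\,dx}{P(x)},\qquad P=(1+x)D .
\label{N}
\end{equation}
From Eq.~(\ref{expl}), $P(0)=D_*$, $P_x(0)=D_*+L_*/2$, and
\[
P_{xx}=L_*+B_*-\tfrac12(2-p)B_*(1+x)^{-p}.
\]
With $M=L_*+\max(B_*,0)$ it follows that for $x\ge0$
\begin{equation}
P_{xx}\le M,\qquad L\le M(1+x),\qquad
P_{xx}\ge L_*+\tfrac12pB_*\ \ \mbox{if}\ B_*\ge0 .
\label{Pb}
\end{equation}
Thus $N$ can be bounded by elementary integrals.

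\subsection{Models which are excluded}

\noindent{\bf (A)} {\it Let $-10^{-3}\le\gamma\le1$ and
$\kappa\le\kappa_0=1/3000$, with $a$ arbitrary. Suppose that the field rolls
from $\varphi_*$ toward the origin, so that $F,D>0$ on $(0,\varphi_*]$. If
$r\le0.035$ and $n_s\ge0.962$, then $N>57$.}

\medskip
We first bound $D$, $L$ and $B$ at horizon crossing, omitting the stars. Put
$\kappa_-=\max(-\kappa,0)$. The last term of Eq.~(\ref{ns}) is at least
$-6D\kappa h/\omega$, which is negative only if $\kappa$ and $h$ have the
same sign. If both are positive it is at least $-0.003D$. If both are
negative, then $|h|<p-h$, and it is at least
$-3\epsilon\kappa_-\ge-0.007\kappa_-$. Since
$4X=4p^2Z+2(2-p)D-4\kappa$, we obtain
\begin{equation}
0.038\,\omega\ge4p^2Z+0.99D+3.99\kappa_--4\kappa_0 .
\label{aux}
\end{equation}
If $h\ge0$, then $\omega-1\le\frac32p^2Z\le\frac38(0.038\omega+4\kappa_0)$.
If $h<0$, then $1-1/\omega<3\epsilon/4$. In both cases $\omega<1.015$. Hence
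$E<0.00223$, and Eq.~(\ref{aux}) gives $D<0.041$ and $\kappa_-<0.011$.
Returning to Eq.~(\ref{ns}) we find $4X+E<0.0387$, and therefore
\begin{equation}
\frac{8p^2D^2}{E}+2(2-p)D+E<0.0401 .
\label{aux2}
\end{equation}

Suppose that $D\ge E/2+0.0019$. The left side of Eq.~(\ref{aux2}) then
increases with $p$ and with $D$. As $p\ge0.9995$, it is at least
\[
0.999\,\big[\,8(0.0019)^2/E+0.019+4E\,\big].
\]
This expression decreases with $E$ for $E\le0.00223$ and exceeds $0.0408$ at
the endpoint, which is a contradiction. So $D<E/2+0.0019<0.00302$, and
$4L<0.0387-E+2.001D$ gives $L<0.01063$.

Next we use $2B=\kappa-\gamma hZ$. For $\gamma\ge0$ the second term is
positive only if $h<0$, and it is then less than $D<E/2$. For $\gamma<0$ it
is less than $10^{-3}Z$. Hence $B<0.0008$ and $M<0.0115$. By Eq.~(\ref{Pb}),
\[
P(x)\le0.00302\,(1+1.381x)^2 .
\]

It remains to bound $x_e$. Equation (\ref{id3}) gives $Z_x\ge D/[2(1+x)]$,
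while $D_x=L/[2(1+x)]\le M/2$. Therefore $(D^2)_x\le2M(1+x)Z_x$. Since $Z$
increases with $x$, integration gives
$\epsilon\le2D^2/Z\le E_*+4M(1+x)$. Thus $x_e>20.6$, and with $\omega\ge1$,
\[
N>\frac{20.6}{4\,(0.00302)(1+1.381\times20.6)}>57 .
\]
This proves (A). It covers constant $\xi$, the singlet case with
$-10^{-3}\le cg^2\le1$, and the ${\cal N}=4$ theory with $\Delta\le1/5$ and
$\gamma\le1$.

\subsection{Models which are viable}

\noindent{\bf (B)} {\it Let $0<|\gamma|\le0.1$ and $\kappa=1/30$. For any
$n_s\in[0.962,0.979]$ and any $N\in[47,57]$ there are values of $a$ and
$\varphi_*<2.1M_{pl}$ which give this $n_s$ and this $N$, with
\[
0.0014<r<0.033 .
\]
Moreover $D>0$ for all $\varphi$.}

\medskip
The hypothesis holds in the ${\cal N}=4$ theory with
$\Delta=1/5+1/(50\gamma)$, and in the singlet case with $cg^2=-0.1$. In both
cases choosing $a$ amounts to choosing the scale $\mu$ at which $\xi$
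vanishes.

Let $1-\sigma$ be the desired spectral index. We use $D_*$ and $X_*$ as
parameters, in the rectangle
\begin{equation}
0.0015\le D_*\le0.0058,\qquad
\frac\sigma4-0.0005\le X_*\le\frac\sigma4+0.0007 .
\label{rect}
\end{equation}
Here $0.95\le p\le1.05$ and $0.00475\le X_*\le0.0102$, so that
$0.0054<L_*<0.0133$. Equation (\ref{id2}) shows that
\begin{equation}
0.015<pB<0.0182\qquad\mbox{whenever}\quad|L-2D|\le0.0133 ,
\label{Bb}
\end{equation}
and in particular at $\varphi_*$. Each point of the rectangle comes from a
model: Eq.~(\ref{id2}) fixes $B_*$, and Eq.~(\ref{expl}) then fixes $a$ and
$\varphi_*^2=2p/(L_*+B_*)<107$. The last bound means $\varphi_*<2.1M_{pl}$.

\paragraph{Spectral index and tensor ratio.}
At horizon crossing $p^2Z=\kappa+X-(2-p)D/2$ and $h/p=1-D/pZ$. Hence
\begin{gather}
0.035<p^2Z<0.0429,\qquad 0.826<h/p<1,\qquad 1.035<\omega<1.065,
\label{piv}\\
42D^2<E<0.00212 . \nonumber
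\end{gather}
The bounds on $r=16E/\omega$ follow at once. Furthermore
$(2+2\gamma-h)hZ<1.34\times0.0452<2\kappa$, so that
$-0.21D<2D\omega'/\omega<0$. Since $42D^2-0.21D>-0.00027$, Eq.~(\ref{ns})
gives
\[
4X-0.00027<\omega(1-n_s)<4X+0.00212 .
\]
On the lower $X_*$ edge of the rectangle this implies
$\omega(1-n_s)<\sigma+0.00012$, and so $1-n_s<\sigma$. On the upper edge it
implies $\omega(1-n_s)>\sigma+0.00253$, and so $1-n_s>\sigma$.

\paragraph{Number of e-folds.}
We have $B>0$ everywhere and $L_*-D_*=X_*-pD_*/2>0.0017$. By
Eq.~(\ref{id3}), $D$, $Z$, $hZ$ and $L-D$ all increase with $x\ge0$.
Equation (\ref{eps}) then gives $(\ln\epsilon)'<-h(1-3\kappa)<0$. So
$\epsilon$ increases strictly as the field falls, and it diverges at the
origin. Hence $x_e$ and $N$ are continuous on the rectangle.

By Eq.~(\ref{id4}), $\omega$ decreases with $x$ whenever
$\omega-1>3\kappa p/(3p-2)$. The right side is less than $0.112$, so
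$\omega<1.112$ for all $x\ge0$. We shall use
\[
\int_0^\infty\frac{dx}{P_0+P_1x+P_2x^2}=\frac2Q\arctan\frac{Q}{P_1},\qquad
Q=\sqrt{4P_0P_2-P_1^2}.
\]

On the edge $D_*=0.0058$ we have $L_*>0.0075$. Equations (\ref{Pb}) and
(\ref{Bb}) give $P\ge0.0058+0.0095x+0.0075x^2$. The integral for this
polynomial is less than $167.6$, and hence
\[
N<1.112\times167.6/4<47 .
\]

On the edge $D_*=0.0015$ we have $L_*<0.011$ and $|L_*-2D_*|<0.008$, so that
$B_*<0.019$ and $M<0.03$. Thus $P\le0.0015+0.007x+0.015x^2$, and the integral
for this polynomial exceeds $231.4$. Since $1=\epsilon<2pD$ at $x_e$ and
$D\le0.0015+0.015x$, we have $x_e>31$. The part of the integral beyond $x_e$
is less than $1/(0.015\times31)<2.2$, and hence
\[
N>(231.4-2.2)/4>57 .
\]

The Poincar\'e--Miranda theorem$^{14}$ states that two continuous functions
on a rectangle have a common zero if the first takes opposite signs on one
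pair of opposite edges and the second on the other pair. Therefore some point
of the rectangle (\ref{rect}) has both the desired $n_s$ and the desired $N$.

\paragraph{Absence of saddle points.}
By Eq.~(\ref{expl}), $L$ has exactly one zero. It lies above $\varphi_*$ and
is the minimum of $D$. On the way from $\varphi_*$ to this point $L$ and $D$
both decrease, so Eq.~(\ref{Bb}) holds as long as $D\ge0$. By
Eq.~(\ref{id3}) the total decrease of $D$ is at most
\[
\int_0^{L_*}\frac{L\,dL}{2L+0.03}
=\frac{L_*}2-0.0075\ln\Big(1+\frac{L_*}{0.015}\Big).
\]
This function is less than $0.00138$ at $L_*=0.011$, and its slope is less
than $1/2$. As $L_*<0.011+0.525(D_*-0.0015)$, the decrease is less than
$D_*$. Thus $D$ stays positive, and (B) is proved.

\subsection{Initial conditions}

Since $D$ has a positive minimum, Eq.~(\ref{id3}) shows that $F$ vanishes at
a finite $\varphi_{\max}$. On $(0,\varphi_{\max})$ the potential $U$ rises
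monotonically from zero to infinity.

\medskip
\noindent{\bf (C)} {\it In the models of {\rm (B)}, every expanding spatially
flat homogeneous solution with $F>0$ tends to $\varphi=0$. In the
${\cal N}=4$ case this holds for all six fields. Every solution released from
rest on the axis with $\varphi_*\le\varphi<\varphi_{\max}$ undergoes at least
$N$ e-folds of accelerated expansion in the Einstein frame.}

\medskip
Along a ray at angle $\theta$ to the axis, $b$ is replaced by
$b-\Delta\sin^2\theta$. This increases $D$ by $(2-p)\Delta\sin^2\theta$. So
$U$ rises from zero to infinity along every ray, its sublevel sets are
compact, and its only stationary point is the origin. The energy density
obeys $\dot\rho=-6H\rho_{\rm kin}$ with $3H^2=\rho$. If $\rho$ had a positive
limit, the limit set would contain a solution at rest at a stationary point
with $U>0$ (LaSalle's argument). There is no such point, and the first
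assertion follows.

For the second, let $n$ be the logarithm of the scale factor, and put
$w=-d\chi/dn$ and $\lambda=\sqrt{2\epsilon}$. The expansion accelerates when
$w<\sqrt2$. The exact field equation is
\begin{equation}
\frac{dw}{dn}=\Big(3-\frac{w^2}2\Big)(\lambda-w),
\label{w}
\end{equation}
so $w$ stays nonnegative and cannot exceed the largest $\lambda$ met so far.
Equivalently,
\begin{equation}
\frac{dY}{dn}=-\lambda(\chi),\qquad Y=\chi-G(w),\qquad
G(w)=\sqrt{\frac23}\,{\rm artanh}\frac{w}{\sqrt6}.
\label{Y}
\end{equation}

For $\varphi\ge\varphi_*$ we have $D\le D_*$ where $L\ge0$, and
$D<\kappa/(2-p)$ where $L<0$, by Eq.~(\ref{id1}). The inequality
$\epsilon<4/3$ is equivalent to $6pD-3p^2Z<2$ and is therefore satisfied.
Hence $w<\sqrt{8/3}$ and $G(w)<0.66$ in this range.

Consider the interval above $\varphi_*$ on which $h\ge0$. There
Eq.~(\ref{id1}) gives $D\le\kappa/2$, so that $\epsilon\le2pD\le0.035$ and
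$\lambda<0.27$. Equations (\ref{id2}), (\ref{id3}) and (\ref{piv}) give
\[
(hZ)_*>0.0275,\qquad |(hZ)'|<0.038,\qquad \chi'\ge Z_*^{-1/2}>4.58 .
\]
The interval thus has length greater than $3.3$ in $\chi$. While $w\ge0.4$ on
it, Eq.~(\ref{w}) gives $dw/d\chi>0.54$. So $w$ drops to $0.4$ within a
distance $2.3$, and $w\le0.4$ whenever $\chi_*\le\chi\le\chi_*+1$.

Initially $Y\ge\chi_*$. At the moment when $Y=\chi_*$ we have
$\chi<\chi_*+0.66$. Hence $w\le0.4$, and so
$\chi\le\chi_*+G(0.4)<\chi_*+0.135$. Between $\chi_*$ and $\chi_*+0.135$ the
variable $t$ changes by less than $0.03$, while $|(L-D)'|=L+2pB<0.05$. As
$L_*-D_*>0.0017$, the inequality $L>D$ persists there. By Eq.~(\ref{eps}),
$\lambda$ is therefore a decreasing function of $\chi$ for all
$\chi\le\chi_*+0.135$.

From that moment on, $Y\le\chi$ implies $\lambda(\chi)\le\lambda(Y)$. Also
$w\le\max(0.4,\lambda(\chi))<\sqrt2$ until $\chi$ reaches its value $\chi_e$
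at $x_e$. Since $Y$ reaches $\chi_e$ first, Eq.~(\ref{Y}) gives at least
\[
\int_{\chi_e}^{\chi_*}\frac{dY}{\lambda(Y)}=N
\]
e-folds of accelerated expansion. This proves (C).

The same $\Delta$ that makes $\kappa$ positive also stabilizes the
trajectory. Linearizing the Jordan-frame equations in
$\theta=\varphi_\perp/\varphi$ gives
\[
\nabla^\mu(\varphi^2\nabla_\mu\theta)=\Delta R\,\varphi^2\theta .
\]
During slow roll $R\simeq12H^2$, and in (B) we have $\Delta\ge0.4$. The five
angular modes thus have mass squared of about $4.8H^2$ or more. They decay
outside the horizon, so the single-field formulae apply.

\subsection{An example}

Take the ${\cal N}=4$ theory at the coupling favoured in Ref.~5,
$\gamma=10^{-3}$ or $g^2\simeq0.0066$, with $\Delta=20.2$. Choose $D_*=0.003$
and $L_*=0.0087$. Then $Z_*=0.0390$, $h_*=0.924$, $\omega_*=1.050$ and
\begin{equation}
n_s=0.972,\qquad r=0.0070,\qquad \varphi_*=1.8M_{pl},\qquad
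\xi(\varphi_*)=-0.026 .
\end{equation}
To estimate $N$ we put $q=1/(1+x)$. The integrand $\omega/(4qD)$ takes the
values $87.5$, $72.8$, $53.5$, $35.9$, $19.7$ at
$q=1,\frac34,\frac12,\frac14,0$, and Simpson's rule gives $N\approx54$. The
observed amplitude $A_s=2.1\times10^{-9}$ fixes $m\simeq7\times10^{-6}$. The
parameter of the expansion behind Eq.~(\ref{action}) is
$\Delta R/g^2\varphi_*^2\sim10^{-7}$.

\section{Conclusions}

The viability of inflation in a finite theory depends on the invariant
$\kappa$, and a small gauge coupling is not sufficient. Positive $c$ with a
singlet curvature coupling fails the conditions (\ref{data}), as does the
whole window $|c|g^2\le10^{-3}$. At $\kappa=1/30$ these conditions can be met
for every $0<|\gamma|\le0.1$, and the critical field which restricted the
initial data disappears. The ${\cal N}=4$ theory reaches this value at weak
coupling because its traceless curvature coupling is protected. The resulting
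models have $r>0.0014$, and their spectral index is not tied to $1-2/N$.

Several limitations should be kept in mind. The value of $n_s$ is fitted by
choosing $\mu$, which means adjusting $\xi$ at the level of $10^{-3}$. We have
not located the threshold of viability between $\kappa=1/3000$ and
$\kappa=1/30$. Higher orders in slow roll may shift the numerical boundary in
(A). Result (C) concerns the action (\ref{action}), which ceases to be
accurate when $\Delta R$ approaches $g^2\varphi^2$. As in Ref.~5, graviton
loops and Planck-suppressed operators are omitted, and this is a stronger
assumption when $\Delta$ is large. Reheating and the embedding in a realistic
finite GUT remain to be studied.

\begin{flushleft}
{\Large \bf References}
\end{flushleft}
\begin{enumerate}
\item A. D. Linde, Phys. Lett. B129 (1983) 177.
\item T. Futamase and K. Maeda, Phys. Rev. D39 (1989) 399.
\item I. L. Buchbinder, S. D. Odintsov and I. L. Shapiro,
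{\it Effective Action in Quantum Gravity}, IOP Publishing, 1992.
\item T. Futamase and M. Tanaka, hep-ph/9704303.
\item S. Mukaigawa, T. Muta and S. D. Odintsov,
{\it Finite Grand Unified Theories and Inflation}, hep-ph/9709299.
\item L. Balkenhol et al., arXiv:2512.10613.
\item E. Elizalde, S. D. Odintsov, E. O. Pozdeeva and S. Yu. Vernov,
JCAP 02 (2016) 025, arXiv:1509.08817.
\item A. Linde, M. Noorbala and A. Westphal, arXiv:1101.2652;
T. Tenkanen, arXiv:1710.02758;
A. Talebian, H. Firouzjahi and F. Felegary, arXiv:2607.12974.
\item S. Kasuya and M. Taira, arXiv:1803.10571;
R. Kallosh, A. Linde and D. Roest, arXiv:2503.21030.
\item Y. Hamada, H. Kawai, K. Oda and S. C. Park, arXiv:1403.5043;
J. M. Ezquiaga, J. Garc\'{\i}a-Bellido and E. Ruiz Morales, arXiv:1705.04861.
\item I. L. Buchbinder, S. D. Odintsov and I. M. Lichtzier,
Class. Quant. Grav. 6 (1989) 605;
E. Elizalde and S. D. Odintsov, hep-th/9403132.
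\item M. Bianchi, S. Kovacs, G. Rossi and Ya. S. Stanev, hep-th/0003203 and
hep-th/0104016.
\item V. Ivanovskiy et al., {\it Vacuum Condensates on the Coulomb Branch},
arXiv:2405.19043.
\item W. Kulpa, Amer. Math. Monthly 104 (1997) 545.
\end{enumerate}

\end{document}
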